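\documentclass[10pt, reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm, mathtools}
\usepackage{enumerate}
\usepackage[a4paper, left=1in, right=1in, top=1.3in, bottom=1.3in]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\mm}{\mathfrak m}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dive}{div}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title[Stability of optimal maps in step two]{H\"older stability of optimal transport maps on all two-step sub-Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{49Q22, 53C17, 49K40}
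\keywords{optimal transport, quantitative stability, sub-Riemannian manifold}

\begin{document}

\begin{abstract}
We prove that on every complete sub-Riemannian manifold of step~$2$ the optimal transport map from a bounded, compactly supported density is a H\"older function of the target measure, with any exponent below $1/4$ with respect to $W_1$. Exponents above $1/4$ are impossible. This answers, up to a subpolynomial factor, a question of Han and Zhu, whose estimates cover fat structures and two-step Carnot groups. In step $s\ge 3$ we show that the critical exponent is $1/(2s)$ when the squared distance is Lipschitz in charts. No semiconcavity is needed, and abnormal minimizers are allowed. The proof bounds the mean square diameter of the set of almost optimal controls by a Gr\"onwall argument along the trajectories.
\end{abstract}

\maketitle

\section{Introduction}

Let $\rho$ be a fixed probability density, and let $T_\mu$ be the optimal transport map, for the quadratic cost, from $\rho$ to a measure $\mu$. In statistics and in numerical analysis $\mu$ is known only approximately, and one needs to bound the resulting error on $T_\mu$. In Euclidean space, H\"older estimates valid for arbitrary targets in a compact set were obtained in \cite{Ber21,MDC20,DM23}, and they were extended to Riemannian manifolds in \cite{KLM25}. For bounded Euclidean densities the best exponent with respect to the Wasserstein distance $W_1$ is $1/4$, by results of Letrouit \cite{Let25} and M\'erigot \cite{Mer26}.

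In sub-Riemannian geometry, optimal maps were constructed by Ambrosio and Rigot \cite{AR04} on the Heisenberg groups. Agrachev and Lee \cite{AL09} and Figalli and Rifford \cite{FR10} proved their existence and uniqueness on every complete manifold of step~$2$, also called \emph{two-generating}. These results rest on the local Lipschitz regularity of the squared distance. The stability estimates above use semiconcavity, a stronger property which can fail in step~$2$ because of abnormal minimizers \cite{MM16}.

Quantitative results in this setting were recently obtained by Han and Zhu \cite{HZ26}. They proved that optimal maps are stable with exponent $1/4$ on fat manifolds and on two-step Carnot groups, and asked whether the same is true on every complete two-generating manifold \cite[\S~6.3]{HZ26}. Their proofs use the absence of non-trivial abnormal minimizers in the first case, and the linear equation satisfied by minimizing controls in the second. For general two-step structures they obtained H\"older stability of the Kantorovich potentials but, to our knowledge, no rate was known for the maps. We prove the expected estimate up to a subpolynomial factor.

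\begin{theorem}\label{tmain}
Let $M$ be a complete sub-Riemannian manifold of step at most $2$, with distance $d$ and a smooth positive measure $\mm$. Let $S,Y\subset M$ be compact, and let $\rho$ be a probability measure on $S$ with bounded density with respect to $\mm$. There is $C>0$ such that, for all distinct probability measures $\mu,\nu$ on $Y$,
\begin{equation}\label{emain}
\|d(T_\mu,T_\nu)\|_{L^2(\rho)}\le C\,W_1(\mu,\nu)^{1/4}\exp\left(C\,|\log W_1(\mu,\nu)|^{2/3}\right).
\end{equation}
In particular $\|d(T_\mu,T_\nu)\|_{L^2(\rho)}\le C_\alpha W_1(\mu,\nu)^\alpha$ for every $\alpha\in(0,1/4)$.
\end{theorem}

Exponents larger than $1/4$ are excluded in \cite{HZ26} on every manifold of horizontal rank at least two, so the critical exponent is exactly $1/4$ on each such two-step manifold. We do not know whether the exponential factor in \eqref{emain} can be removed: the endpoint $\alpha=1/4$ of the question of Han and Zhu remains open.

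The step enters the proof only through the Lipschitz regularity of $d^2$ and the ball-box theorem. This lets us determine the critical exponent in higher step as well.

\begin{theorem}\label{tstep}
Let $M$ be a complete sub-Riemannian manifold with a smooth positive measure $\mm$, and let $s\ge2$.
\begin{enumerate}[(i)]
\item Let $S,Y,\rho$ be as in Theorem~\ref{tmain}. Assume that $d^2$ is locally Lipschitz in charts near $S\times Y$, and that the step is at most $s$ on $Y$. Then \eqref{emain} holds with $1/(2s)$ in place of $1/4$.
\item Assume that $M$ is equiregular of step $s$ on a non-empty open set. Then there are $S,Y,\rho$ as in (i), with $d^2$ smooth near $S\times Y$, a constant $\kappa>0$, and, for all small $\beta>0$, probability measures $\mu_\beta,\nu_\beta$ on $Y$ such that
\[
W_1(\mu_\beta,\nu_\beta)\le\beta^2,\qquad \|d(T_{\mu_\beta},T_{\nu_\beta})\|_{L^2(\rho)}\ge \kappa\,\beta^{1/s}.
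\]
\end{enumerate}
\end{theorem}

An earlier version of \cite{HZ26} bounds the stability exponent in step $s$ by $\min\{1/4,1/s\}$, and asks whether this value is attained for $s\ge3$. Part (ii) shows that it is not. Our method also gives a regularity result: in step $2$, optimal maps belong locally to $W^{\theta,2}$ for every $\theta<1/2$, whatever the target (Corollary~\ref{csob}).

\subsection{Sketch of the argument}
As in \cite{CDM25,Mer26,HZ26}, stability follows from a bound on the set of targets that are optimal for a point $x$ up to an error $\eta$. We need its squared diameter to be roughly $\eta$ on average over $x$. For semiconcave costs this comes from the fact that the Hessian of a concave function is a measure.

We work instead with the set of $\eta$-optimal \emph{controls} at $x$. A perturbation of a control $u$ on the time interval $[0,t]$ can be compensated by moving the initial point in a suitable direction $Z(x,u)$. The end-point then moves only at second order, and the Lipschitz bound pays for this error. Variations of this kind are classical in proofs of semiconcavity \cite{CR08}. Here the end-point map need not be a submersion, so we obtain a one-sided second-order bound only in the direction $Z(x,u)$. This direction depends on the optimal control, hence discontinuously on $x$, and we cannot integrate by parts along it.

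Two observations overcome this. First, the estimate we want implies that optimal controls have almost half a derivative in $L^2$ as functions of $x$. This is nearly enough to integrate one such function against the derivative of another, by the dyadic telescoping that goes back to Young \cite{You36}. Second, $Z(x,u)$ depends on the control only through an integral over times \emph{before} $t$. The resulting inequality is therefore of Volterra type in $t$, and Gr\"onwall's lemma closes the argument. The sum over dyadic scales is the only source of the exponential factor in \eqref{emain}.

\section{Preliminaries}\label{sP}

\subsection{Sub-Riemannian manifolds}
Our general reference is \cite{ABB20}. A sub-Riemannian manifold is a smooth connected $n$-manifold $M$ with a smooth bracket-generating subbundle $\cH\subset TM$ and a smooth scalar product on $\cH$. Let $\cH^i_x$ be the span at $x$ of the brackets of length at most $i$ of sections of $\cH$. The \emph{step} at $x$ is the least $s$ with $\cH^s_x=T_xM$. The structure is \emph{equiregular} on an open set if all the dimensions $\dim\cH^i_x$ are constant there.

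The structure can be described by finitely many global smooth vector fields $X_1,\dots,X_m$, not necessarily independent \cite[\S~3.1.4]{ABB20}. For a \emph{control} $u\in L^2([0,1],\R^m)$, with norm $\|u\|$, let $E_x(u)$ be the value at time $1$ of the solution of
\begin{equation}\label{eode}
\dot\gamma(t)=\sum_{i=1}^m u_i(t)X_i(\gamma(t)),\qquad \gamma(0)=x.
\end{equation}
We always assume that $(M,d)$ is complete. Then closed balls are compact, $E_x$ is defined for all controls, and
\[
c(x,y)\coloneqq\tfrac12 d^2(x,y)=\min\left\{\tfrac12\|u\|^2:\ E_x(u)=y\right\}.
\]

We fix a proper smooth embedding $M\subset\R^N$, and write $|x-y|$ for the Euclidean distance. We use three known facts.

\begin{enumerate}[(F1)]
\item If the step is at most $2$ everywhere, then $c$ is locally Lipschitz in charts on $M\times M$, diagonal included \cite{AL09,FR10}.

\item If the step is at most $s$ on a compact set $Y$, then $C^{-1}|y-y'|\le d(y,y')\le C|y-y'|^{1/s}$ on $Y$. If the structure is equiregular of step $s\ge2$ near $y_0$, and $\gamma$ is a smooth curve with $\gamma(0)=y_0$ and $\dot\gamma(0)\notin\cH^{s-1}_{y_0}$, then $d(\gamma(t),\gamma(t'))\ge C^{-1}|t-t'|^{1/s}$ for $t,t'$ near $0$. Both statements follow from the ball-box theorem \cite{NSW85,Jea14}.

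\item For every $y_0$ there is $x_0$ such that $c$ is smooth near $(x_0,y_0)$ and $x\mapsto d_yc(x,y_0)\in T^*_{y_0}M$ is a local diffeomorphism at $x_0$. Indeed, one can take for $x_0$ any smooth point of the distance from $y_0$; the map above is then, up to sign, a local inverse of the exponential map \cite{Agr09}, \cite[Chapter~11]{ABB20}.
\end{enumerate}

\subsection{Optimal transport}\label{ssOT}
Let $S,Y\subset M$ be non-empty compact sets such that $c$ is locally Lipschitz in charts near $S\times Y$, and set $D\coloneqq\max_{S\times Y}c$. There is $L>0$ such that $c$ is $L$-Lipschitz in each variable on $S\times Y$ and
\begin{equation}\label{eH}
c(x,y')\le c(x,y)+L|y-y'|,\qquad\forall\,x\in S,\ y'\in Y,\ y\in M.
\end{equation}
For $y$ close to $Y$ this is the Lipschitz assumption. For the other $y$ it follows from $0\le c(x,y)$ and $c(x,y')\le D$, after increasing $L$.

For $\psi\in C(Y)$, $x\in S$, $y\in Y$ and $\eta\ge0$, define
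\[
\phi(x)\coloneqq\min_{y'\in Y}\{c(x,y')+\psi(y')\},\qquad R_\psi(x,y)\coloneqq c(x,y)+\psi(y)-\phi(x)\ge0,
\]
and, with the diameter taken in $\R^N$,
\[
\Delta_\psi(x,\eta)\coloneqq\diam\{y\in Y:\ R_\psi(x,y)\le\eta\}.
\]
The function $\Delta_\psi(\cdot,\eta)$ is upper semicontinuous. A \emph{selection} for $\psi$ is a Borel map $T:S\to Y$ with $R_\psi(x,T(x))=0$ for all $x$. Selections exist by the measurable selection theorem.

We write $\cP(Y)$ for the set of probability measures on $Y$, and $W_1$ for the $1$-Wasserstein distance associated with $d$. Given $\rho\in\cP(S)$ and $\mu\in\cP(Y)$, Kantorovich duality \cite[Theorem~5.10]{Vil09} provides $\psi\in C(Y)$ such that the optimal couplings for $c$ are exactly the couplings concentrated on $\{R_\psi=0\}$. One can choose it so that $\psi(y)=\max_{x\in S}\{\phi(x)-c(x,y)\}$, and then it is $L$-Lipschitz. We call such a $\psi$ a \emph{potential} for $\mu$.

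\subsection{A sufficient condition for stability}
Set
\[
\Theta(\eta)\coloneqq\exp\left(|\log\eta|^{2/3}\right),\qquad\eta>0.
\]
The next statement is a variant of the duality defect argument of M\'erigot \cite{Mer26}, see also \cite{CDM25,HZ26}. We give the proof since our hypothesis has a different form.

\begin{proposition}\label{pcrit}
In the setting of Subsection~\ref{ssOT}, let $\rho\in\cP(S)$, and assume that for some $C_0>0$
\begin{equation}\label{ecrit}
\int_S\Delta_\psi(x,\eta)^2\,d\rho(x)\le C_0\,\eta\,\Theta(\eta)^{C_0},\qquad\forall\,\psi\in C(Y),\ \eta\in(0,1].
\end{equation}
Then every $\mu\in\cP(Y)$ has a unique optimal coupling with $\rho$. It is induced by any selection $T_\mu$ for a potential of $\mu$. Moreover, for $\mu\ne\nu$,
\begin{equation}\label{eL1}
\int_S|T_\mu-T_\nu|\,d\rho\le C\,W_1(\mu,\nu)^{1/2}\,\Theta(W_1(\mu,\nu))^C.
\end{equation}
\end{proposition}

\begin{proof}
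Let $T$ be a selection for $\psi$, and let $\pi\in\cP(S\times Y)$ have first marginal $\rho$. We claim that, for every $\delta>0$,
\begin{equation}\label{ecoer}
\int R_\psi\,d\pi\le\delta\qquad\Longrightarrow\qquad\int|T(x)-y|\,d\pi(x,y)\le C\,\delta^{1/2}\,\Theta(\delta)^C.
\end{equation}
This is trivial for $\delta\ge1$. Otherwise choose $j\ge0$ with $2^{-j-1}<\delta\le2^{-j}$, and recall that $|T(x)-y|\le\Delta_\psi(x,\eta)$ on $\{R_\psi\le\eta\}$. By \eqref{ecrit}, the set $\{R_\psi\le2^{-j}\}$ contributes at most $C\delta^{1/2}\Theta(\delta)^{C}$ to the integral. The set $\{R_\psi>1\}$ contributes at most $\delta\diam Y$. For $0\le k<j$, by the Cauchy--Schwarz and Markov inequalities, the set $\{2^{-k-1}<R_\psi\le2^{-k}\}$ contributes at most
\[
(2^{k+1}\delta)^{1/2}\left(C_0\,2^{-k}\,\Theta(2^{-k})^{C_0}\right)^{1/2}\le C\,\delta^{1/2}\,\Theta(\delta)^{C}.
\]
Since $j\le C\,\Theta(\delta)$, the claim follows.

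If $\psi$ is a potential for $\mu$ and $\pi$ is optimal, we let $\delta\to0$ in \eqref{ecoer} and find that $\pi$ is concentrated on the graph of $T$. This proves the first two assertions. Now let $\psi_\mu,\psi_\nu$ be potentials for $\mu,\nu$. Since $R_{\psi_\mu}(x,T_\mu(x))=R_{\psi_\nu}(x,T_\nu(x))=0$, we have
\[
\int_S\left[R_{\psi_\mu}(x,T_\nu(x))+R_{\psi_\nu}(x,T_\mu(x))\right]d\rho(x)=\int_Y(\psi_\mu-\psi_\nu)\,d(\nu-\mu)\le C\,W_1(\mu,\nu),
\]
where we used the Lipschitz bound on the potentials and (F2). Both terms in the bracket are non-negative. Hence \eqref{eL1} follows from \eqref{ecoer} with $\psi=\psi_\mu$ and $\pi=(\mathrm{id},T_\nu)_\#\rho$.
\end{proof}

\section{Almost optimal controls}\label{sE}

We deduce \eqref{ecrit} from an estimate for control problems with Lipschitz terminal cost. It requires no bracket condition, and we state it for periodic data to avoid boundary terms.

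\begin{theorem}\label{tloc}
Let $X_1,\dots,X_m$ be smooth vector fields on $\R^N$, and let $\Psi:\R^N\to\R$ be Lipschitz. Assume that they are all periodic, with a cube $Q$ as period cell. Let $P^u_t(x)$ be the solution of \eqref{eode} at time $t$, and set
\[
G(x,u)\coloneqq\tfrac12\|u\|^2+\Psi(P^u_1(x)),\qquad\Phi(x)\coloneqq\inf_uG(x,u),\qquad\cA_\eta(x)\coloneqq\{u:\ G(x,u)\le\Phi(x)+\eta\}.
\]
Then
\begin{equation}\label{eloc}
\int_Q\big(\diam\{P^u_1(x):\ u\in\cA_\eta(x)\}\big)^2\,dx\le C\,\eta\,\Theta(\eta)^C,\qquad\forall\,\eta\in(0,1],
\end{equation}
where $C$ depends only on $Q$, on the vector fields, and on an upper bound for the Lipschitz constant of $\Psi$.
\end{theorem}

Theorem~\ref{tloc} is proved in Subsection~\ref{ssloc}. In Subsection~\ref{sstransfer} we transfer it to $M$ and obtain the stability estimates. The examples of Theorem~\ref{tstep}(ii) are built in Subsection~\ref{ssex}.

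\subsection{Proof of Theorem \ref{tloc}}\label{ssloc}

In this subsection constants depend only on the data listed in the theorem. We write
\[
\xi_u(t)\coloneqq\int_0^tu(r)\,dr\in\R^m.
\]
Since $\Phi(x)\le G(x,0)\le\max\Psi$, there is a constant $r_0$ such that $\|u\|\le r_0$ for all $u\in\cA_1(x)$ and all $x$.

Fix $t\in[0,1]$ and a unit vector $e\in\R^m$. We associate with them the control $v\coloneqq\mathbf 1_{[0,t]}\,e$ and the functions
\[
U(u)\coloneqq\langle u,v\rangle_{L^2}=e\cdot\xi_u(t),\qquad Z(x,u)\coloneqq\int_0^t\big(D_xP^u_r(x)\big)^{-1}\sum_{i=1}^me_iX_i(P^u_r(x))\,dr.
\]
All the estimates below are uniform in $t$ and $e$.

\begin{lemma}\label{lflow}
Let $x,x'\in\R^N$, $\|u\|,\|u'\|\le r_0+1$ and $|h|\le1$. Then $|Z(x,u)|\le C$ and
\begin{align}
|P^u_1(x)-P^{u'}_1(x')|&\le C\left(|x-x'|+|\xi_u(1)-\xi_{u'}(1)|+\|\xi_u-\xi_{u'}\|_{L^2(0,1)}\right),\label{eP}\\
|Z(x,u)-Z(x',u')|&\le C\left(|x-x'|+\|\xi_u-\xi_{u'}\|_{L^2(0,t)}\right),\label{eZ}\\
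|P^{u-hv}_1(x+hZ(x,u))-P^u_1(x)|&\le Ch^2.\label{ecomp}
\end{align}
\end{lemma}

\begin{proof}
By the variational equations and Gr\"onwall's lemma, the first and second derivatives of $(x,u)\mapsto P^u_r(x)$ are bounded for bounded $u$, uniformly in $x$ and $r$. So is $(D_xP^u_r)^{-1}$. This gives the bound on $Z$, and reduces \eqref{eP} and \eqref{eZ} to the case $x=x'$. By variation of constants, the derivative of $P^u_1(x)$ with respect to $u$ in the direction $v$ is $D_xP^u_1(x)Z(x,u)$. Taylor's formula then gives \eqref{ecomp}.

The pair $q(r)\coloneqq(P^u_r(x),D_xP^u_r(x))$ solves an equation $\dot q=\sum_iu_iF_i(q)$, where the $F_i$ are smooth, and are bounded and Lipschitz on the relevant region. Let $q'$ be the pair associated with $u'$, and let $\zeta\coloneqq\xi_u-\xi_{u'}$. Integrating by parts,
\[
q(r)-q'(r)=\sum_{i=1}^m\left(\int_0^ru_i\,\big(F_i(q)-F_i(q')\big)+\zeta_i(r)F_i(q'(r))-\int_0^r\zeta_i\,DF_i(q')\,\dot q'\right).
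\]
Since $|\dot q'|\le C|u'|$, the last integral is at most $C\|\zeta\|_{L^2(0,r)}$. Gr\"onwall's lemma and the Cauchy--Schwarz inequality yield
\[
|q(r)-q'(r)|\le C\left(|\zeta(r)|+\|\zeta\|_{L^2(0,r)}\right).
\]
For $r=1$ this is \eqref{eP}. The integrands defining $Z(x,u)$ and $Z(x,u')$ differ by at most $C|q(r)-q'(r)|$, so integration over $[0,t]$ gives \eqref{eZ}.
\end{proof}

Let $g(x,u)\coloneqq G(x,u)-\Phi(x)$. By \eqref{eP}, $\Phi$ is Lipschitz, and there is a constant $\Lambda\ge1$ such that $g(\cdot,u)$ is $\Lambda$-Lipschitz whenever $\|u\|\le r_0$. Therefore
\begin{equation}\label{eshift}
\cA_\eta(x')\subset\cA_{\eta+\Lambda|x-x'|}(x),\qquad\forall\,\eta\in[0,1].
\end{equation}
If $u_k\to u$ weakly, then $\xi_{u_k}\to\xi_u$ uniformly. Hence $g$ is sequentially lower semicontinuous and $Z$ is sequentially continuous in $(x,u)$, for the weak topology on controls. In particular the sets $\cA_\eta(x)$, $\eta\in[0,1]$, are non-empty and weakly compact. We measure their size at time $t$ and before time $t$ by
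\[
\sigma_t(x,\eta)\coloneqq\diam\{\xi_u(t):\ u\in\cA_\eta(x)\},\qquad\tau_t(x,\eta)\coloneqq\eta+\left(\int_0^t\sigma_r(x,\eta)^2\,dr\right)^{1/2}.
\]
These functions are bounded, periodic in $x$ and non-decreasing in $\eta$. They are Borel, since $\sigma_t(x,\eta)$ is upper semicontinuous in $(t,x)$.

\medskip

We now regularize, at a scale $\eta\in(0,1]$, the values taken by $Z$ and $U$ on optimal controls. Let $Z^0(x)$ be the vector whose $k$-th component is the maximum of the $k$-th component of $Z(x,\cdot)$ on $\cA_0(x)$. These components are upper semicontinuous. Let $V_\eta$ be the convolution of $Z^0$ with a standard mollifier supported in the ball of radius $\eta/\Lambda$. For $z\in\R$ set
\[
p_\eta(x,z)\coloneqq\sup\big(\{0\}\cup\{\eta-g(x,u):\ U(u)\ge z\}\big),\qquad f_\eta(x)\coloneqq\int_\R\left(\frac{p_\eta(x,z)}{\eta}-\mathbf 1_{\{z<0\}}\right)dz.
\]
The function $p_\eta(x,\cdot)$ is non-increasing, takes values in $[0,\eta]$, and satisfies
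\begin{equation}\label{ep}
p_\eta(x,z)=\eta\quad\text{if }z\le\max_{\cA_0(x)}U,\qquad p_\eta(x,z)=0\quad\text{if }z>\max_{\cA_\eta(x)}U.
\end{equation}
Both $V_\eta$ and $f_\eta$ are periodic.

\begin{lemma}\label{lreg}
For $\eta\in(0,1]$ we have $|V_\eta|\le C$, the function $f_\eta$ is $C/\eta$-Lipschitz, and
\begin{equation}\label{eV}
|V_\eta(x)-Z(x,u)|+\eta\,|DV_\eta(x)|\le C\,\tau_t(x,\eta),\qquad\forall\,u\in\cA_\eta(x).
\end{equation}
If $\eta\le1/2$, then for almost every $x$
\begin{equation}\label{ef}
|V_\eta(x)-V_{2\eta}(x)|\le C\,\tau_t(x,2\eta),\qquad|f_\eta(x)-f_{2\eta}(x)|+\eta\,|\nabla f_\eta(x)|\le C\,\sigma_t(x,2\eta).
\end{equation}
\end{lemma}

\begin{proof}
Let $|x'-x|\le\eta/\Lambda$. By \eqref{eshift}, $\cA_0(x')\subset\cA_\eta(x)$. Thus \eqref{eZ} gives $|Z^0(x')-Z(x,u)|\le C\tau_t(x,\eta)$ for all $u\in\cA_\eta(x)$. Convolving with the mollifier and with its gradient, we obtain \eqref{eV}, and hence the first inequality in \eqref{ef}.

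Only controls with $\|u\|\le r_0$ matter in the definition of $p_\eta$, so $p_\eta(\cdot,z)$ is $\Lambda$-Lipschitz. The integrand defining $f_\eta$ vanishes for $|z|>r_0$, so $f_\eta$ is $2r_0\Lambda/\eta$-Lipschitz. Let $I$ be the convex hull of $U(\cA_{2\eta}(x))$, an interval of length at most $\sigma_t(x,2\eta)$. By \eqref{ep}, both $f_\eta(x)$ and $f_{2\eta}(x)$ belong to $I$. For $|x'-x|\le\eta/\Lambda$ we have $\cA_\eta(x')\subset\cA_{2\eta}(x)$, so that $p_\eta(x,\cdot)=p_\eta(x',\cdot)$ outside $I$, again by \eqref{ep}. Hence $\eta|f_\eta(x)-f_\eta(x')|\le\Lambda|x-x'|\,\sigma_t(x,2\eta)$.
\end{proof}

The next lemma takes the place of semiconcavity. It says that $f_\eta$ increases quickly along $V_\eta$ wherever some almost optimal control has a much larger value of $U$ than an optimal one.

\begin{lemma}\label{lkey}
Let $\eta\in(0,1]$, let $x$ be a point of differentiability of $\Phi$ and $f_\eta$, and let $u^0\in\cA_0(x)$. Then
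\begin{equation}\label{ekey}
\frac12\Big(\max_{\cA_\eta(x)}U-U(u^0)\Big)^2\le\eta+\eta\,V_\eta(x)\cdot\nabla f_\eta(x)+C\,\sigma_t(x,\eta)\,\tau_t(x,\eta).
\end{equation}
\end{lemma}

\begin{proof}
Write $V=V_\eta(x)$, $\tau=\tau_t(x,\eta)$, and
\[
z_-\coloneqq\min_{\cA_\eta(x)}U,\qquad z_0\coloneqq U(u^0),\qquad z_+\coloneqq\max_{\cA_\eta(x)}U.
\]
Let $u\in\cA_\eta(x)$ and $|h|\le1$. By \eqref{eP}, \eqref{ecomp} and \eqref{eV}, the points $P^{u-hv}_1(x+hV)$ and $P^u_1(x)$ are at distance at most $C|h|\tau+Ch^2$. Since $\Psi$ is Lipschitz,
\begin{equation}\label{eG}
G(x+hV,u-hv)\le G(x,u)-hU(u)+C|h|\tau+Ch^2.
\end{equation}
For $u=u^0$ the left-hand side is at least $\Phi(x+hV)$, while $G(x,u^0)=\Phi(x)$. Letting $h\to0^-$ we get $V\cdot\nabla\Phi(x)\ge-z_0-C\tau$. Subtracting $\Phi(x+hV)$ from \eqref{eG}, we deduce that as $h\to0^+$
\begin{equation}\label{eg}
g(x+hV,u-hv)\le g(x,u)-h\,(U(u)-z_0)+\omega(h),\qquad\omega(h)=Ch\tau+o(h),
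\end{equation}
with $\omega$ independent of $u\in\cA_\eta(x)$. Note also that $U(u-hv)=U(u)-ht\ge U(u)-h$.

We claim that, for small $h>0$,
\begin{equation}\label{ecases}
p_\eta(x+hV,z-h)-p_\eta(x,z)\ge
\begin{cases}
0,&z<z_-,\\
-\omega(h),&z_-\le z\le z_0,\\
h(z-z_0)-\omega(h),&z_0<z\le z_+,\\
0,&z>z_+.
\end{cases}
\end{equation}
In the first case both terms equal $\eta$, by \eqref{ep} and because $\cA_0(x+hV)\subset\cA_\eta(x)$ for small $h$. In the second case we test the definition of $p_\eta(x+hV,z-h)$ with $u^0-hv$ and apply \eqref{eg}. In the third case, weak compactness gives $u\in\cA_\eta(x)$ with $U(u)\ge z$ and $p_\eta(x,z)=\eta-g(x,u)$, and we test with $u-hv$. In the last case $p_\eta(x,z)=0$.

Integrating \eqref{ecases} over $z\in\R$, we obtain
\[
\eta\,\big(f_\eta(x+hV)-f_\eta(x)\big)+\eta h\ge\frac h2\,(z_+-z_0)^2-\omega(h)\,(z_+-z_-).
\]
Since $z_+-z_-\le\sigma_t(x,\eta)$, it remains to divide by $h$ and let $h\to0^+$.
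\end{proof}

For integers $j\ge0$ define
\[
a_j(t)\coloneqq2^j\int_Q\sigma_t(x,2^{-j})^2\,dx,\qquad b_j(t)\coloneqq2^j\int_Q\tau_t(x,2^{-j})^2\,dx.
\]
By the definition of $\tau_t$,
\begin{equation}\label{eb}
b_j(t)\le2+2\int_0^ta_j(r)\,dr.
\end{equation}

\begin{lemma}\label{lrec}
For all $j\ge0$ and $t\in[0,1]$,
\begin{equation}\label{erec}
a_j(t)\le C+C\sum_{k=0}^j\sqrt{a_k(t)\,b_k(t)}.
\end{equation}
\end{lemma}

\begin{proof}
Let $I(\eta)\coloneqq\int_QV_\eta\cdot\nabla f_\eta\,dx$. By Lemma~\ref{lreg}, $|I(1)|\le C$. For $\eta\le1/2$, a periodic integration by parts gives
\[
I(\eta)-I(2\eta)=\int_Q(V_\eta-V_{2\eta})\cdot\nabla f_\eta\,dx-\int_Q(f_\eta-f_{2\eta})\dive V_{2\eta}\,dx.
\]
By \eqref{eV} and \eqref{ef}, both integrands are bounded by $C\eta^{-1}\sigma_t(x,2\eta)\,\tau_t(x,2\eta)$. We apply the Cauchy--Schwarz inequality and sum over dyadic values of $\eta$, which gives
\begin{equation}\label{eI}
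|I(2^{-j})|\le C+C\sum_{k=0}^{j-1}\sqrt{a_k(t)\,b_k(t)}.
\end{equation}
Now let $e$ run over the $2m$ signed coordinate vectors of $\R^m$. For any $u^0\in\cA_0(x)$,
\[
\sigma_t(x,\eta)^2\le4\max_{u\in\cA_\eta(x)}|\xi_u(t)-\xi_{u^0}(t)|^2\le4\sum_e\Big(\max_{u\in\cA_\eta(x)}e\cdot\xi_u(t)-e\cdot\xi_{u^0}(t)\Big)^2.
\]
By Rademacher's theorem, \eqref{ekey} applies to each summand for almost every $x$, and its right-hand side does not depend on $u^0$. We take $\eta=2^{-j}$, integrate over $Q$, and use \eqref{eI} for each $e$. This proves \eqref{erec}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tloc}]
Fix an integer $J\ge1$ and $\eps\in(0,1]$, and consider the bounded Borel functions
\[
A(t)\coloneqq\sum_{j=0}^J\exp(-\eps j)\,a_j(t),\qquad B(t)\coloneqq\sum_{j=0}^J\exp(-\eps j)\,b_j(t).
\]
Since $\sum_{j\ge k}\exp(-\eps j)\le2\eps^{-1}\exp(-\eps k)$, Lemma~\ref{lrec} and the Cauchy--Schwarz inequality give $A\le C\eps^{-1}(1+\sqrt{AB})$. Hence $A\le C\eps^{-1}+C\eps^{-2}B$, and by \eqref{eb}
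\[
A(t)\le C\eps^{-3}+C\eps^{-2}\int_0^tA(r)\,dr,\qquad\forall\,t\in[0,1].
\]
Gr\"onwall's lemma yields $a_J(t)\le\exp(\eps J)A(t)\le C\eps^{-3}\exp(\eps J+C\eps^{-2})$. With $\eps=J^{-1/3}$ we conclude that
\[
\sup_{t\in[0,1]}a_J(t)\le C\exp(CJ^{2/3}).
\]
By \eqref{eP}, the diameter in \eqref{eloc} is at most $C(\sigma_1(x,\eta)+\tau_1(x,\eta))$. Together with \eqref{eb}, this proves \eqref{eloc} for $\eta=2^{-J}$. The left-hand side of \eqref{eloc} is bounded and non-decreasing in $\eta$, so the estimate holds for all $\eta\in(0,1]$.
\end{proof}

\subsection{Proof of Theorems \ref{tmain} and \ref{tstep}(i)}\label{sstransfer}

We return to the manifold $M\subset\R^N$.

\begin{proposition}\label{ptransfer}
Let $S,Y\subset M$ be compact, and assume that $c$ is locally Lipschitz in charts near $S\times Y$. There is $C>0$ such that
\[
\int_S\Delta_\psi(x,\eta)^2\,d\mm(x)\le C\,\eta\,\Theta(\eta)^C,\qquad\forall\,\psi\in C(Y),\ \eta\in(0,1].
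\]
\end{proposition}

\begin{proof}
Adding a constant to $\psi$, we assume $\min_Y\psi=0$, so that $0\le\phi\le D$ on $S$. Define
\[
\widetilde\psi(y)\coloneqq\min\Big\{D,\ \min_{y'\in Y}\big(\psi(y')+L|y-y'|\big)\Big\},\qquad y\in M.
\]
This function is $L$-Lipschitz with values in $[0,D]$. By its definition and \eqref{eH},
\begin{equation}\label{eext}
\widetilde\psi\le\psi\quad\text{on }Y,\qquad c(x,y)+\widetilde\psi(y)\ge\phi(x)\quad\text{on }S\times M.
\end{equation}

Next we extend the control system to $\R^N$. Let $r_1\coloneqq\sqrt{2D+2}$, and let $K\subset M$ be the compact set of points at sub-Riemannian distance at most $r_1$ from $S$. Let $\cN$ be a tubular neighbourhood of $M$, with normal projection $\Pi:\cN\to M$. Choose $\chi\in C_c^\infty(\cN,[0,1])$ equal to $1$ on a compact neighbourhood $K'$ of $K$ in $\R^N$. For $w\in\cN$, let $X_i'(w)$ be the vector of least norm that $d_w\Pi$ maps to $X_i(\Pi(w))$. The fields $X_i'$ are smooth, and they agree with $X_i$ on $M$. Set
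\[
\widehat X_i\coloneqq\chi X_i',\qquad\Psi\coloneqq\chi\cdot(\widetilde\psi\circ\Pi).
\]
We extend them by zero to a cube $Q$ containing the support of $\chi$ in its interior, and then periodically. The Lipschitz constant of $\Psi$ is bounded independently of $\psi$, and $\Psi\ge0$. We use the notation of Theorem~\ref{tloc} for these data.

Trajectories of \eqref{eode} starting in $S$ with $\|u\|\le r_1$ stay in $K$, so they are also trajectories of the fields $\widehat X_i$. By Gr\"onwall's lemma there is $\delta>0$ with the following property. Let $\widehat S\subset K'$ be the union of the normal discs of radius $\delta$ centred at the points of $S$. Then trajectories of the $\widehat X_i$ starting in $\widehat S$ with $\|u\|\le r_1$ stay in $K'$. There $\widehat X_i$ is $\Pi$-related to $X_i$. Hence, for $w\in\widehat S$, $x=\Pi(w)$ and $\|u\|\le r_1$,
\begin{equation}\label{elift}
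\Pi(P^u_1(w))=E_x(u),\qquad G(w,u)=\tfrac12\|u\|^2+\widetilde\psi(E_x(u)).
\end{equation}
For such controls $G(w,u)\ge\phi(x)$ by \eqref{eext}. For the others $G(w,u)>D\ge\phi(x)$. Thus $\Phi(w)\ge\phi(x)$.

Let now $y\in Y$ satisfy $R_\psi(x,y)\le\eta$, and let $u$ be a minimizing control from $x$ to $y$. Then $\|u\|^2\le2D$, and by \eqref{eext} and \eqref{elift}
\[
G(w,u)\le c(x,y)+\psi(y)\le\phi(x)+\eta\le\Phi(w)+\eta.
\]
So $u\in\cA_\eta(w)$ and $y=\Pi(P^u_1(w))$. As $\Pi$ is Lipschitz on $K'$, we get
\[
\Delta_\psi(\Pi(w),\eta)\le C\diam\{P^u_1(w):\ u\in\cA_\eta(w)\},\qquad\forall\,w\in\widehat S.
\]
The image under $\Pi$ of the Lebesgue measure on $\widehat S$ is bounded below by a positive multiple of $\mm|_S$. The statement now follows from \eqref{eloc}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{tmain} and \ref{tstep}(i)]
In the setting of Theorem~\ref{tstep}(i), the density of $\rho$ is bounded, so Proposition~\ref{ptransfer} gives \eqref{ecrit}. Hence \eqref{eL1} holds. Since $s\ge2$, (F2) and Jensen's inequality give
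\[
\|d(T_\mu,T_\nu)\|_{L^2(\rho)}\le C\left(\int_S|T_\mu-T_\nu|^{2/s}\,d\rho\right)^{1/2}\le C\left(\int_S|T_\mu-T_\nu|\,d\rho\right)^{1/s}.
\]
This proves Theorem~\ref{tstep}(i). By (F1), Theorem~\ref{tmain} is the case $s=2$.
\end{proof}

\begin{corollary}\label{csob}
In the setting of Theorem~\ref{tmain} or of Theorem~\ref{tstep}(i), every optimal map $T_\mu$ has a representative $T:S\to Y\subset\R^N$ of class $W^{\theta,2}_{\mathrm{loc}}$ on the interior of $S$, for all $\theta\in(0,1/2)$. The local bounds are independent of $\mu\in\cP(Y)$.
\end{corollary}

\begin{proof}
Let $T$ be a selection for a potential $\psi$ of $\mu$, and let $\Omega\subset S$ be a relatively compact ball in a chart. If $x,x+h\in\Omega$, the Lipschitz bound on $c$ in the first variable gives $R_\psi(x,T(x+h))\le C|h|$. Hence $|T(x+h)-T(x)|\le\Delta_\psi(x,C|h|)$. By Proposition~\ref{ptransfer}, for small $h\neq0$,
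\[
\int_{\Omega\cap(\Omega-h)}|T(x+h)-T(x)|^2\,dx\le C\,|h|\,\Theta(|h|)^C.
\]
The right-hand side is integrable near $0$ against $|h|^{-n-2\theta}\,dh$, and $T$ is bounded.
\end{proof}

\subsection{Construction of the unstable targets}\label{ssex}

The examples with three atoms in \cite{HZ26,OAI26}, see also \cite{Let25}, tilt the walls of one thin cell by moving its atom slightly. We tilt many cells at once, and place their atoms along a direction of weight $s$.

\begin{proof}[Proof of Theorem \ref{tstep}(ii)]
Take $y_0$ in the given open set, $\gamma$ as in (F2), and $x_0$ as in (F3). Let $X$ be a smooth unit horizontal field near $y_0$, with flow $e^{rX}$. The function
\[
k(x,t,r)\coloneqq c\big(x,e^{rX}\gamma(t)\big)-c(x_0,\gamma(t))+\tfrac12t^2
\]
is smooth near $(x_0,0,0)$, and $k(x_0,t,0)=t^2/2$. The vectors $\dot\gamma(0)$ and $X(y_0)$ are independent. By (F3) we can therefore choose coordinates $(x^1,\dots,x^n)$ centred at $x_0$ with
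\[
x^1=-\partial_tk(x,0,0),\qquad x^2=\partial_rk(x,0,0)-\partial_rk(x_0,0,0).
\]
For a small fixed $\ell\in(0,1)$, let $S\coloneqq[-\ell,\ell]^n$, let $\rho$ be the normalized Lebesgue measure on $S$, and let $Y\coloneqq\{e^{rX}\gamma(t):|t|,|r|\le\ell\}$. Then $c$ is smooth near $S\times Y$, and the assumptions of part (i) hold.

Let $0<\beta<\ell/8$. For the integers $j$ with $|j\beta|\le\ell/4$, set $t_j\coloneqq j\beta$, and let $r_j\coloneqq\beta^2$ for odd $j$ and $r_j\coloneqq0$ for even $j$. Define
\[
y_j\coloneqq\gamma(t_j),\qquad y_j'\coloneqq e^{r_jX}\gamma(t_j).
\]
Let $\iota(x)$ be the least index minimizing $j\mapsto k(x,t_j,0)$, and set
\[
\mu_\beta\coloneqq\sum_j\rho(\{\iota=j\})\,\delta_{y_j},\qquad\nu_\beta\coloneqq\sum_j\rho(\{\iota=j\})\,\delta_{y_j'}.
\]
Since $d(y_j,y_j')\le\beta^2$, we have $W_1(\mu_\beta,\nu_\beta)\le\beta^2$. By duality and uniqueness, $T_{\mu_\beta}(x)=y_{\iota(x)}$ and $T_{\nu_\beta}(x)=y'_{\iota'(x)}$ almost everywhere, where $\iota'(x)$ minimizes $j\mapsto k(x,t_j,r_j)+\lambda_j$ for some real numbers $\lambda_j$. On $\{\iota\ne\iota'\}$, (F2) gives $d(T_{\mu_\beta},T_{\nu_\beta})\ge C^{-1}\beta^{1/s}-\beta^2$. It is thus enough to bound $\rho(\{\iota\ne\iota'\})$ from below, uniformly in $\beta$.

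For consecutive indices $j,j+1$, consider
\[
h_j(x)\coloneqq\frac{k(x,t_j,0)-k(x,t_{j+1},0)}{\beta},\qquad h_j'(x)\coloneqq\frac{k(x,t_j,r_j)+\lambda_j-k(x,t_{j+1},r_{j+1})-\lambda_{j+1}}{\beta}.
\]
For small $\ell$ we have $\partial_t^2k\ge1/2$, so $h_j-h_{j+1}\ge\beta/2$. The slabs $\Sigma_j\coloneqq\{x\in S:|h_j(x)|<\beta/4\}$ are therefore pairwise disjoint. On $\Sigma_j$ we have $\iota=j$ where $h_j<0$, and $\iota=j+1$ where $h_j>0$. On the other hand, $\iota'\ne j$ where $h_j'>0$, and $\iota'\ne j+1$ where $h_j'<0$. Hence
\begin{equation}\label{eslab}
\Sigma_j\cap\{h_jh_j'<0\}\subset\{\iota\ne\iota'\}.
\end{equation}

The function $h_j$ is an average of $-\partial_tk(\cdot,t,0)$ over $t\in[t_j,t_{j+1}]$. Exactly one of $r_j,r_{j+1}$ equals $\beta^2$, so we can write
\[
h_j'=h_j\pm\beta q_j+\alpha_j,
\]
where $\alpha_j\in\R$ and $q_j$ is an average of functions $\partial_rk(\cdot,t,r)-\partial_rk(x_0,t,r)$ with $|t|,|r|\le\ell$. Consider the map $F_j\coloneqq(h_j,q_j,x^3,\dots,x^n)$. If $\ell$ is small, then $F_j-\mathrm{id}$ is $1/4$-Lipschitz on $S$ for the maximum norm, for all $j$ and $\beta$. Moreover $F_j(x_0)=(-(t_j+t_{j+1})/2,0,\dots,0)$ has norm at most $\ell/4$. So $F_j$ is uniformly bi-Lipschitz and, by the contraction principle, its image contains $[-\ell/2,\ell/2]^n$.

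We use $\zeta=F_j(x)$ as coordinates on this cube. Whatever $\alpha_j$ is, we have $|\pm\beta\zeta^2+\alpha_j|\ge\beta\ell/4$ on a set of values $\zeta^2\in[-\ell/2,\ell/2]$ of measure at least $\ell/2$. For each such value, the conditions $|\zeta^1|<\beta/4$ and $\zeta^1(\zeta^1\pm\beta\zeta^2+\alpha_j)<0$ hold for $\zeta^1$ in an interval of length at least $\beta\ell/4$. Thus the set on the left of \eqref{eslab} has $\rho$-measure at least $\kappa_0\beta$, with $\kappa_0>0$ independent of $j$ and $\beta$. There are at least $\ell/(4\beta)$ such sets, and they are disjoint. We conclude that $\rho(\{\iota\ne\iota'\})\ge\kappa_0\ell/4$.
\end{proof}

\end{document}
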